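\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3.3cm,right=3.3cm,bottom=2.3cm,top=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tors}{\mathrm{tors}}

\title[Decompositions of the diagonal of a Fano fourfold]{A Fano fourfold with a decomposition of the diagonal modulo torsion but no Chow decomposition}
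\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth Fano fourfold whose diagonal decomposes in integral cohomology modulo torsion, but not in the Chow group. It has trivial Brauer group, and its integral cohomology in even degrees is algebraic. The same method gives a stably irrational weak Fano fourfold with $h^{p,q}=0$ for $p\neq q$.
\end{abstract}
\maketitle

\section{Introduction}
A smooth complex projective variety $X$ of dimension $n$ has a \emph{Chow decomposition of the diagonal} if
\begin{equation}\label{eq:dec}
 [\Delta_X]=[X\times p]+[\Gamma]
\end{equation}
in $\CH^n(X\times X)$, for a point $p$ and an integral cycle $\Gamma$ whose support does not dominate the first factor. Every stably rational variety has one, and this is the basis of the specialization method of Voisin \cite{Voi} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}. If \eqref{eq:dec} holds in $H^{2n}(X\times X,\ZZ)$, one speaks of a \emph{cohomological decomposition}. If it holds in $H^{2n}(X\times X,\ZZ)/\tors$, we will speak of a \emph{decomposition modulo torsion}. In all three cases $\Gamma$ is required to be an algebraic cycle with integer coefficients.

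For cubic threefolds and fourfolds the three notions agree, by \cite[Theorem~1.1]{VoiCubic} and the absence of torsion in cohomology. For rationally connected varieties they are all different. The Artin--Mumford threefold \cite{AM} has a decomposition modulo torsion, while its Brauer group excludes a cohomological one. Recently Ottem \cite{Ott}, answering a question of Voisin, found a threefold with a cohomological decomposition and no Chow decomposition.

Both of these threefolds are blow-ups of quartic double solids at ten nodes, and neither is Fano. The nodes are needed to remove the intermediate Jacobian. It is natural to ask what happens for smooth Fano varieties. Here the known stably irrational examples, such as the hypersurfaces of \cite{BBPZ} or the varieties with nontrivial Brauer group of \cite{OR}, have transcendental cohomology, and we are not aware of one for which even a decomposition modulo torsion has been shown to exist. We prove the following.

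\begin{theorem}\label{thm:main}
There is a smooth complex Fano fourfold $X$, defined over $\QQ$, such that
\begin{enumerate}
\item $X$ has a decomposition of the diagonal modulo torsion;
\item $\Br(X)=0$, and $H^{2j}(X,\ZZ)$ is generated by algebraic classes for every $j$;
\item $X$ has no Chow decomposition of the diagonal.
\end{enumerate}
\end{theorem}

In particular $X$ is not stably rational, although all the obstructions to a cohomological decomposition listed in \cite[Proposition~2.2]{VoiFano} vanish (Proposition~\ref{prop:other}). The theorem falls short of the exact analogue of Ottem's result for Fano varieties. The two sides of \eqref{eq:dec} differ by a class killed by $2$, and we do not know whether this class can be removed; see Remark~\ref{rem:torsion}.

If we only ask that $-K_X$ be nef and big, the transcendental cohomology can be eliminated altogether.

\begin{theorem}\label{thm:weak}
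There is a smooth complex weak Fano fourfold, defined over $\QQ$, which satisfies {\rm(1)--(3)} and has $h^{p,q}=0$ for all $p\neq q$.
\end{theorem}

This may be compared with the appendix of \cite{FEC}, where several classes of Fano varieties of dimension at most four with diagonal Hodge diamond are shown to be rational.

Our fourfolds are fiber products of two conic bundles over a surface. In Theorem~\ref{thm:main} the base is $\PP^2$, and the two factors are rational Fano threefolds whose discriminants are a quartic and a cubic. The only transcendental cohomology comes from a curve of genus $2$ attached to the first factor. We place the second factor in a special position, so that a family of lines parametrized by this curve lifts to the fiber product. This gives (1). The point is that the special position still leaves enough freedom to degenerate to a variety on which the quaternion class $(x,y)$ obstructs a Chow decomposition.

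The use of such a class goes back to Colliot-Th\'el\`ene--Ojanguren \cite{CTO} and Hassett--Pirutka--Tschinkel \cite{HPT}. We avoid resolving singularities by checking that it vanishes at the boundary, as in Schreieder \cite{Sch}, and we specialize in a nonproper family, as in Lange--Schreieder \cite{LS}. In our situation neither conic bundle kills $(x,y)$ along the whole boundary. Each kills it along one part, and the two parts together cover the boundary.

\section{Fiber products of conic bundles}\label{sec:products}
Let $S$ be a smooth projective rational surface, and let $\pi_i\colon C_i\to S$, $i=1,2$, be flat conic bundles. We call the pair \emph{transversal} if
\begin{itemize}
\item the discriminants $D_1,D_2\subset S$ are smooth connected curves which meet transversally, and
\item the double covers $\widetilde D_i\to D_i$ parametrizing the lines in the singular fibers are connected.
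\end{itemize}
We write $X=C_1\times_SC_2$, with projections $\pr_i\colon X\to C_i$ and $\pi\colon X\to S$, and we let $g_i$ be the genus of $D_i$.

\begin{proposition}\label{prop:cohomology}
For a transversal pair, $X$ is a smooth rationally connected fourfold with $\Br(X)=0$ and $b_3(X)\leq 2g_1+2g_2-4$. For every $j$, the group $H^{2j}(X,\ZZ)$ is generated by algebraic classes.
\end{proposition}

\begin{proof}
The threefold $C_i$ is smooth because $D_i$ is smooth. At a critical point of $\pi_i$, the image of the differential is the tangent line to $D_i$. Thus $\pi_1$ and $\pi_2$ are transverse, and $X$ is smooth. It is rationally connected by \cite{GHS}. In particular $H^1(X,\ZZ)=0$, $H^2(X,\ZZ)=\Pic(X)$ and $\Br(X)\simeq H^3(X,\ZZ)_\tors$.

Let $\alpha_i\in\Br(\CC(S))$ be the class of the generic fiber of $\pi_i$. Its only nonzero residue is the class of $\widetilde D_i$ along $D_i$. So $\alpha_1,\alpha_2$ are linearly independent over $\FF_2$. The inverse image in $X$ of a prime divisor $Z\subset S$ is reduced and irreducible. The algebraic closure of $\CC(Z)$ in its function field is $\CC(\widetilde D_i)$ if $Z=D_i$, and is $\CC(Z)$ otherwise.

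The geometric Picard group of the generic fiber of $\pi$ is $\ZZ^2$ with trivial Galois action. Hence every element of $\Br(X)$ comes from some $\beta\in\Br(\CC(S))$. By the previous paragraph, $\beta$ has the same residues as a combination of $\alpha_1$ and $\alpha_2$. Since $\Br(S)=0$, it equals this combination, and so it vanishes on $X$. Thus $\Br(X)=0$, and $H^3(X,\ZZ)$ and $H^6(X,\ZZ)$ are torsion free.

As $\alpha_1,\alpha_2$ are independent, a divisor on the generic fiber has even degree on both conics. It follows that $\Pic(X)$ is generated by $\Pic(S)$ and the relative canonical classes of $\pi_1$ and $\pi_2$. Choose divisors $\gamma_1,\ldots,\gamma_\rho$ representing a basis of $\Pic(S)$, with components different from $D_1,D_2$ and disjoint from $D_1\cap D_2$. By Tsen's theorem each $\gamma_k$ lifts to a $1$-cycle on $X$. Let $\ell_i$ be a line in a general singular fiber of $\pi_i$. The lifts of the $\gamma_k$, together with $\ell_1\times\mathrm{pt}$ and $\mathrm{pt}\times\ell_2$, pair unimodularly with $\Pic(X)$. They therefore generate $H^6(X,\ZZ)$.

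The same argument applies to $C_i$. It shows that $H^4(C_i,\ZZ)$ is generated by $\ell_i$ and by lifts $\sigma_{ik}$ of the $\gamma_k$, which we take to be supported over $\gamma_k$.

We next bound the Betti numbers. There is an exact sequence
\begin{equation}\label{eq:R2}
 0\to L_i\to R^2\pi_{i*}\ZZ\to\ZZ\to0,
\end{equation}
where $L_i$ is the nontrivial rank one local system on $D_i$ defined by $\widetilde D_i$. The odd direct images under $\pi$ vanish, and
$$
 R^2\pi_*\ZZ=R^2\pi_{1*}\ZZ\oplus R^2\pi_{2*}\ZZ,\qquad
 R^4\pi_*\ZZ=R^2\pi_{1*}\ZZ\otimes R^2\pi_{2*}\ZZ.
$$
The rational cohomology of $L_i$ is concentrated in degree $1$, where it has dimension $2g_i-2$. The sheaf $L_1\otimes L_2$ is a skyscraper on the $\nu$ points of $D_1\cap D_2$. The Leray spectral sequence now gives
$$
 b_3(X)\leq 2g_1+2g_2-4,\qquad b_4(X)\leq 2+2\rho+\nu.
$$

We exhibit $2+2\rho+\nu$ algebraic classes in degree $4$ with unimodular intersection matrix. Put
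$$
 E_i=\pr_i^*\ell_i,\qquad G_{ik}=\pr_i^*\sigma_{ik}.
$$
Since $\widetilde D_i$ is connected, $2E_i$ is the class of a fiber of $\pi$. Over the $j$th point of $D_1\cap D_2$, choose a component $P_j\simeq\PP^1\times\PP^1$ of the fiber. Finally, $\CC(S)$ is a $C_2$-field, so the six-dimensional Albert form of $\alpha_1,\alpha_2$ is isotropic. By Albert's theorem \cite[Theorem~III.4.8]{Lam}, the two conics acquire points over a common quadratic extension. This gives a surface $\Sigma\subset X$ of degree $2$ over $S$.

We have $E_1\cdot\Sigma=1$, and $E_1$ is orthogonal to itself, to the $G_{ik}$ and to the $P_j$. The projection formula gives
$$
 G_{ik}\cdot G_{il}=0,\qquad G_{1k}\cdot G_{2l}=\gamma_k\cdot\gamma_l.
$$
The surfaces $P_j$ are disjoint from each other and from the supports of the $G_{ik}$. A line in a singular fiber of $\pi_i$ has normal bundle of degree $-1$, and the normal bundle of $X$ in $C_1\times C_2$ is trivial on $P_j$. So $c(N_{P_j/X})=(1-h_1)(1-h_2)$, where $h_1,h_2$ are the classes of the two rulings, and $P_j^2=1$. The intersection matrix of $E_1,\Sigma,G_{ik},P_j$ thus has determinant $\pm1$, and these classes form a basis of $H^4(X,\ZZ)/\tors$.

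It remains to consider torsion classes. They lie in the kernel $N$ of the map from $H^4(X,\ZZ)$ to the torsion free group $H^0(S,R^4\pi_*\ZZ)$. The maps $H^4(C_i,\ZZ)\to H^2(S,R^2\pi_{i*}\ZZ)$ are surjective, since $H^5(S,\ZZ)=0$. Comparing the Leray spectral sequences, we find
$$
 N=\pr_1^*H^4(C_1,\ZZ)+\pr_2^*H^4(C_2,\ZZ).
$$
This group is generated by $E_1,E_2$ and the $G_{ik}$. Hence $H^4(X,\ZZ)_\tors$ is generated by the algebraic class $E_1-E_2$, which is killed by $2$.
\end{proof}

The odd cohomology is handled by the following criterion.

\begin{proposition}\label{prop:criterion}
Let $X$ be a smooth projective complex fourfold with $H^1(X,\ZZ)=0$, whose integral cohomology in even degrees is algebraic. Suppose that there are a smooth projective curve $B$ with $b_3(X)\leq b_1(B)$ and cycles $Z\in\CH_2(B\times X)$, $W\in\CH_3(B\times X)$ such that the composite
$$
 H^1(B,\ZZ)\xrightarrow{\ W_*\ }H^3(X,\ZZ)\xrightarrow{\ Z^*\ }H^1(B,\ZZ)
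$$
is the identity. Then $X$ has a decomposition of the diagonal modulo torsion.
\end{proposition}

\begin{proof}
We work with cohomology modulo torsion. The map $W_*$ is split injective, so the bound on $b_3(X)$ makes it an isomorphism with inverse $Z^*$. The correspondence $\Theta=W\circ{}^tZ\in\CH^4(X\times X)$ therefore acts as the identity on $H^3$. It acts as zero on $H^5$, because $H^3(B)=0$. Consequently $\Delta_X-\Theta-{}^t\Theta$ has no K\"unneth component in $H^3\otimes H^5$ or in $H^5\otimes H^3$. Its class is then an integral combination of classes of products $V\times V'$ of subvarieties.

The cycle $\Theta$ is supported on the product of the images of $Z$ and $W$ in $X$, which have dimensions at most $2$ and $3$. So neither $\Theta$ nor ${}^t\Theta$ dominates the first factor. The only products which dominate it are those of the form $X\times p$, and pushing forward to the first factor shows that their total coefficient is $1$.
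\end{proof}

When $b_3(X)=0$, the hypothesis holds with $B=\PP^1$ and $Z=W=0$.

\begin{remark}\label{rem:torsion}
For a transversal pair, Proposition~\ref{prop:cohomology} and its proof show that the torsion in $H^*(X,\ZZ)$, and hence in $H^8(X\times X,\ZZ)$, is killed by $2$. The cohomology of $X$ does have torsion. Indeed, \eqref{eq:R2} identifies $H^1(S,R^4\pi_*\ZZ)$ with the quotient of $H^1(L_1)\oplus H^1(L_2)$ by a finite cyclic subgroup. Each summand contains $\ZZ/2$, so a torsion class remains, and it survives to $H^5(X,\ZZ)$. This is why our argument does not give a cohomological decomposition. The same torsion appears in Kuznetsov's rational Fano fourfold \cite{Kuz}, the blow-up of $\PP^2\times\PP^2$ along an Enriques surface, which is the fiber product over $\PP^2$ of two conic bundles with cubic discriminants.
\end{remark}

\subsection{The obstruction}\label{subsec:obstruction}
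Let $k$ be an algebraically closed field of characteristic different from $2$, and let $T=\mathbb G_{m,k}^2$ have coordinates $x,y$. Define $U_0\subset T\times\PP^2\times\PP^2$ by
\begin{equation}\label{eq:reference}
\begin{aligned}
 w^2&=xy\,a^2+(2xy+x+y)\,b^2,\\
 z_2^2&=x\,z_0^2+2z_0z_1+y\,z_1^2.
\end{aligned}
\end{equation}
This scheme is flat and proper over $T$, and its generic fiber is a product of two smooth conics. So it is integral; let $F$ be its function field. The two conics correspond to the quaternion classes
$$
 \alpha_1=(xy,\,2xy+x+y),\qquad \alpha_2=(x,\,xy-1).
$$
Here and below we use that $-1$ is a square, so that $(x,x)=0$.

\begin{lemma}\label{lem:boundary}
Let $L$ be a field containing $k$, complete for a discrete valuation $v$ which is trivial on $k$. If an $L$-point of $U_0$ satisfies $(v(x),v(y))\neq(0,0)$, then $(x,y)=0$ in $\Br(L)$.
\end{lemma}

\begin{proof}
Suppose first that $v(xy)<0$. By Hensel's lemma, $xy-1$ is $xy$ times a square. So the second conic is smooth with class $(x,xy)=(x,y)$. It has an $L$-point, and the class vanishes.

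Now suppose that $v(xy)\geq0$. Then $\max(v(x),v(y))>0$, that is,
$$
 v(xy)>\min(v(x),v(y)).
$$
If $v(x+y)>\min(v(x),v(y))$, then $-y/x$ is a square and $(x,y)=0$. Otherwise $2xy+x+y$ is $x+y$ times a nonzero square. The first conic is then smooth with class $(xy,x+y)=(x,y)$, and again it has an $L$-point.
\end{proof}

\begin{lemma}\label{lem:delta}
The $F$-point $\delta$ of $U_0$ given by its generic point is nonzero in $\CH_0(U_{0,F})$.
\end{lemma}

\begin{proof}
For a closed point $P$ of $U_{0,F}$, put
$$
 \Phi(P)=\Cor_{F(P)/F}\bigl(x(P),y(P)\bigr)\in H^2(F,\ZZ/2),
$$
and extend $\Phi$ linearly to zero-cycles. We claim that it factors through $\CH_0(U_{0,F})$.

Let $Y\subset U_{0,F}$ be a closed integral curve, let $\overline Y$ be its regular projective model, and let $g\in F(Y)^*$. The reciprocity law for curves \cite[Proposition~2.2]{Ros} says that
$$
 \sum_{P\in\overline Y}\Cor_{F(P)/F}\,\partial_P(x,y,g)=0,
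$$
where $(x,y,g)\in H^3(F(Y),\ZZ/2)$. Since $U_0\to T$ is proper, the points at which $x$ and $y$ are units form the normalization of $Y$. At such a point the residue is $v_P(g)\,(x(P),y(P))$. At every other point, Lemma~\ref{lem:boundary} shows that $(x,y)$ vanishes over the completion, so the residue is zero. Hence $\Phi(\operatorname{div}g)=0$, as claimed.

It remains to see that $\Phi(\delta)=(x,y)$ is nonzero in $\Br(F)$. By Witt's theorem on function fields of conics, applied twice, the kernel of $\Br(k(T))\to\Br(F)$ is generated by $\alpha_1$ and $\alpha_2$. Along the curve $2xy+x+y=0$, the residue of $\alpha_1$ is the class of $xy=-x^2/(2x+1)$, which is not a square, and $\alpha_2$ is unramified. Along $xy=1$, the residue of $\alpha_2$ is the class of the nonsquare $x$, and $\alpha_1$ is unramified. Thus every nonzero element of the kernel ramifies somewhere on $T$. The class $(x,y)\in\Br(k(T))$ is nonzero and unramified on $T$, so it is not in the kernel.
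\end{proof}

\begin{proposition}\label{prop:specialization}
Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. Let $\mathcal X$ be a projective $R$-scheme whose geometric generic fiber $X$ is smooth and connected. Suppose that there is an open subscheme $\mathcal U\subset\mathcal X$, not containing the whole generic fiber, which has special fiber $U_0$ and is smooth over $R$ at the generic point of $U_0$. Then $X$ has no Chow decomposition of the diagonal.
\end{proposition}

\begin{proof}
Suppose that it has one. Then all points of $X$ are rationally equivalent, so we may take the point $p$ in \eqref{eq:dec} outside $\mathcal U$. After a finite extension of $K$, which does not change $k$, we may assume that \eqref{eq:dec} holds over $K$. Let $L$ be the function field of $\mathcal X_K$. Restricting \eqref{eq:dec} to the generic point of the first factor shows that the tautological $L$-point of $\mathcal U$ is zero in $\CH_0(\mathcal U_L)$.

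The local ring $\mathcal O$ of $\mathcal U$ at the generic point of $U_0$ is a discrete valuation ring with fraction field $L$ and residue field $F$. The tautological point extends to an $\mathcal O$-point of $\mathcal U$ with reduction $\delta$. The specialization map $\CH_0(\mathcal U_L)\to\CH_0(U_{0,F})$ of \cite[\S20.3]{Ful}, which does not require properness, therefore gives $[\delta]=0$. This contradicts Lemma~\ref{lem:delta}.
\end{proof}

\subsection{Explicit equations}\label{subsec:equations}
We take $S=\PP^2$ with coordinates $\lambda=(\lambda_0,\lambda_1,\lambda_2)$. Let $u=(a,b)$, and let $V_d$ be the space of binary forms of degree $d$ in $u$. Let $A=A_u(\lambda)$ be a form of bidegree $(2,2)$ in $u$ and $\lambda$, and let $f=(f_0,f_1,f_2)$ be three quadratic forms in $z=(z_0,z_1,z_2)$. We consider
$$
 C_1=\{w^2=A_u(\lambda)\},\qquad C_2=\{\lambda\cdot f(z)=0\}.
$$
Thus $C_1$ is a double cover of $\PP^1\times\PP^2$, and $C_2$ is a divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$. As conic bundles over $S$, they have discriminants of degrees $4$ and $3$.

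Suppose that $D_1$ and $D_2$ are smooth and meet transversally. The curve $\widetilde D_1$ consists of the points $(\lambda:r:s)\in\PP^4$ with $A_u(\lambda)=(ra+sb)^2$. It is a complete intersection of three quadrics, hence connected. The curve $\widetilde D_2$ is connected because $C_2$ has Picard rank $2$, by the Lefschetz theorem. So the pair is transversal. By adjunction, $-K_X$ is the pullback of $\mathcal O(1,1,1)$ under the finite map $X\to\PP^1\times\PP^2\times\PP^2$. Hence $X$ is a Fano fourfold, and $b_3(X)\leq4$.

We now describe the special position. Put
$$
 \zeta(u)=(b^2,\ a^2+b^2,\ ab).
$$
This parametrizes the smooth conic $q=0$, where $q=z_2^2-z_0(z_1-z_0)$. We ask for a nonzero triple $e\in V_2^3$ such that
\begin{equation}\label{eq:special}
 A_u(e(u))=0,\qquad \nabla A_u(e(u))=f(\zeta(u))
\end{equation}
identically in $u$, the gradient being taken with respect to $\lambda$.

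\begin{lemma}\label{lem:split}
If the pair is transversal and \eqref{eq:special} holds, then $X$ has a decomposition of the diagonal modulo torsion.
\end{lemma}

\begin{proof}
The fibers of $C_1\to\PP^1$ are the quadric surfaces $Q_u=\{w^2=A_u(\lambda)\}$. Since $C_1$ is smooth, the sextic $\det A_u$ has simple roots. So the rulings of these quadrics are parametrized by a curve $B$ of genus $2$. Let $\iota$ be its hyperelliptic involution.

For general $u$, condition \eqref{eq:special} says that the line $\{\lambda\cdot f(\zeta(u))=0\}$ is tangent to the conic $A_u=0$ at the point $e(u)$. Its inverse image in $Q_u$ consists of one line from each ruling. This defines a family of lines $M_t\subset C_1$, for $t$ in an open subset of $B$. If $t$ lies over $u$, the curve $M_t\times\{\zeta(u)\}$ satisfies the equation of $C_2$, and so lies in $X$. Let $Z\subset B\times X$ be the closure of this family of curves.

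Choose a second family of lines $M'_t$, with $M'_t$ in the ruling $t$ and $M'_t\neq M_t$ for general $t$. This is possible because the generic ruling is a conic with a rational point. Let $W\in\CH_3(B\times X)$ be the pullback of its closure in $B\times C_1$.

By the projection formula, $Z^*\circ W_*$ is induced by the divisor on $B\times B$ obtained by intersecting the two families of lines in $B\times B\times C_1$ and pushing forward. This divisor is supported on $B\times_{\PP^1}B$, the union of the diagonal and the graph of $\iota$. For general $t$, the lines $M_t$ and $M'_t$ are disjoint, while $M_t$ and $M'_{\iota t}$ meet transversally at one point of $Q_u$. As $B\to\PP^1$ is generically \'etale, the divisor is the graph of $\iota$ with multiplicity one. It acts as $-1$ on $H^1(B,\ZZ)$. The lemma follows from Propositions~\ref{prop:cohomology} and~\ref{prop:criterion}, the latter applied to $Z$ and $-W$.
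\end{proof}

Consider the following data, which have integer coefficients:
\begin{equation}\label{eq:data}
\begin{aligned}
 A^0&=(a^2+2b^2)\lambda_0\lambda_1+b^2\lambda_2(\lambda_0+\lambda_1),\\
 f^0&=(z_0^2,\ z_1^2,\ 2z_0z_1-z_2^2),\\
 e^0&=(a^2+b^2,\ b^2,\ -a^2-b^2).
\end{aligned}
\end{equation}
Setting $\lambda=(x,y,1)$ in the equations of $C_1$ and $C_2$ gives exactly \eqref{eq:reference}. Moreover \eqref{eq:special} holds: we have $A^0_u(e^0(u))=0$, and both sides of the second equation are equal to
$$
 m^0=\bigl(b^4,\ (a^2+b^2)^2,\ b^2(a^2+2b^2)\bigr).
$$
We have to deform these data to a transversal pair while preserving \eqref{eq:special}.

Let $\Omega\subset\mathbb A^9_{\ZZ}$ be the open set of triples $e$ for which the linear map $A\mapsto A_u(e(u))$ is surjective onto $V_6$. It contains $e^0$ in every characteristic, because the entries of $e^0$ span $\langle a^2,b^2\rangle$. Substituting $\zeta$ maps the ternary quadratic forms onto $V_4$, with kernel spanned by $q$. Since \eqref{eq:special} is linear in $(A,f)$, its solutions $(A,f,e)$ with $e\in\Omega$ form a vector bundle $\mathcal P\to\Omega$. In particular $\mathcal P_\CC$ is irreducible.

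\begin{lemma}\label{lem:general}
A general point of $\mathcal P_\CC$ defines a transversal pair.
\end{lemma}

\begin{proof}
The entries of $m^0$ span $\langle a^4,a^2b^2,b^4\rangle$. Hence the map
\begin{equation}\label{eq:onto}
 V_2^3\to V_6,\qquad e\mapsto e\cdot m^0,
\end{equation}
is surjective. It is the differential of $e\mapsto A^0_u(e(u))$ at $e^0$. By the implicit function theorem, every $A$ near $A^0$ occurs in $\mathcal P_\CC$. A general form $A$ has smooth discriminant, so $D_1$ is smooth at a general point of $\mathcal P_\CC$.

To prove the same for $D_2$, we show that a general $f$ occurs. The pairs $(e,m)\in\Omega_\CC\times V_4^3$ with $e\cdot m=0$ form a vector bundle over $\Omega_\CC$, and this bundle dominates $V_4^3$ by \eqref{eq:onto}. So for general $f$, the vector $m=f(\zeta(u))$ satisfies $e\cdot m=0$ for some $e$ whose entries form a basis of $V_2$. Changing the coordinates $\lambda$, we may assume $e=(a^2,ab,b^2)$. Then $m=c_1s_1+c_2s_2$, where
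$$
 s_1=(b,-a,0),\qquad s_2=(0,b,-a),\qquad c_1,c_2\in V_3.
$$
Choose $n_i\in V_1^3$ with $n_i\cdot e=c_i$. The form $A=\sum_i(s_i\cdot\lambda)(n_i\cdot\lambda)$ satisfies \eqref{eq:special}, as required.

It remains to find one point of $\mathcal P_\CC$ at which $D_1\cap D_2$ is finite and reduced. Start from a general point, and put $m=f(\zeta(u))$. The cubic polynomial $\det(\lambda\cdot f+\tau q)$ in $\tau$ has distinct roots exactly when the conics $\lambda\cdot f=0$ and $q=0$ meet in four distinct points, that is, when the binary quartic $\lambda\cdot m$ has distinct roots. The locus $\Lambda\subset\PP^2$ where this fails is a proper closed subset, since that is true for $m^0$. It is the image of
$$
 \{(u,\lambda)\in\PP^1\times\PP^2:\ \lambda\cdot\partial_am(u)=\lambda\cdot\partial_bm(u)=0\},
$$
whose fibers over $\PP^1$ are linear spaces. So all curves in $\Lambda$ are rational, and $\Lambda$ does not contain the smooth quartic $D_1$. It follows that the curve
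$$
 \{(\lambda:\tau)\in\PP^3:\ \lambda\in D_1,\ \det(\lambda\cdot f+\tau q)=0\},
$$
which is finite of degree $3$ over $D_1$, is generically reduced. A general plane $\tau=\lambda\cdot v$, with $v\in\CC^3$, meets it in $12$ reduced points. This plane section is the scheme $D_1\cap D_2$ for the data $(A,f+qv,e)$, and these data again lie in $\mathcal P_\CC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Near the reduction of \eqref{eq:data} modulo $3$, the scheme $\mathcal P$ is isomorphic to an open subset of an affine space over $\ZZ$. Therefore its $\ZZ_{(3)}$-points congruent to \eqref{eq:data} are Zariski dense in $\mathcal P_\CC$. By Lemma~\ref{lem:general}, one of them defines a transversal pair. The resulting fourfold $X$ is Fano and defined over $\QQ$. It satisfies (1) by Lemma~\ref{lem:split} and (2) by Proposition~\ref{prop:cohomology}.

For (3), let $R$ be the ring of Witt vectors of $k=\overline\FF_3$. Let $\mathcal X$ be the $R$-scheme defined by the same equations, and let $\mathcal U$ be the open set $\lambda_0\lambda_1\lambda_2\neq0$. Its special fiber is $U_0$. It is cut out by two equations in a smooth $R$-scheme, and their differentials are independent at the generic point of $U_0$. So Proposition~\ref{prop:specialization} applies. The algebraic closure of the fraction field of $R$ is isomorphic to $\CC$, which gives (3).
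\end{proof}

\section{Other consequences}\label{sec:other}

The variety $U_0$ is also a limit of fiber products in which both discriminants are elliptic curves.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Consider complete intersections $X'\subset(\PP^2)^4$ of multidegrees
$$
 (1,1,0,0),\quad(1,1,0,0),\quad(1,0,2,0),\quad(0,1,0,2).
$$
For general coefficients, the first two equations define a del Pezzo surface $S\subset\PP^2\times\PP^2$ of degree $6$, and both projections $S\to\PP^2$ are birational. Each of the other equations defines the pullback, along one of these projections, of a conic bundle with smooth cubic discriminant. Moving the two cubics by general automorphisms of the planes, we see that the pair is transversal, with $g_1=g_2=1$. By Propositions~\ref{prop:cohomology} and~\ref{prop:criterion}, the fourfold $X'$ satisfies (1) and (2), and its odd Betti numbers vanish. Thus $h^{p,q}(X')=0$ for $p\neq q$.

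By adjunction, $-K_{X'}=\mathcal O(0,0,1,1)$. The projection to the last two factors is generically finite, since its general fiber is the intersection of $S$ with the inverse images of two general lines. Hence $-K_{X'}$ is nef and big.

Use coordinates $\lambda$, $\mu$, $z$ and $(a:b:w)$ on the four factors. Choose general integer coefficients congruent modulo $3$ to those of
\begin{align*}
 \lambda_1\mu_0&=\lambda_0\mu_1, & \lambda_0\mu_2&=\lambda_2(\mu_0+\mu_1),\\
 \lambda\cdot f^0(z)&=0, & \mu_0w^2&=\mu_1a^2+(2\mu_1+\mu_2)b^2.
\end{align*}
Over the torus $\lambda=(x,y,1)$, the first two equations give $\mu=(x^2:xy:x+y)$. After rescaling $w$ by $x$, the last two become \eqref{eq:reference}. Proposition~\ref{prop:specialization} gives (3) as before.
\end{proof}

We end with some further properties of the Fano example.

\begin{proposition}\label{prop:other}
Let $X$ be the fourfold constructed in the proof of Theorem~\ref{thm:main}.
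\begin{enumerate}
\item The intermediate Jacobian $J^3(X)$ is isomorphic to the Jacobian of a curve of genus $2$, and it carries a universal codimension $2$ cycle.
\item The equality \eqref{eq:dec} cannot hold modulo algebraic equivalence.
\item For every $n\geq4$, the Fano $n$-fold $X\times\PP^{n-4}$ has the three properties of Theorem~\ref{thm:main}.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H^3(X,\ZZ)$ is torsion free. So the cycle $W$ of Lemma~\ref{lem:split} induces an isomorphism $H^1(B,\ZZ)\to H^3(X,\ZZ)$, and hence an isomorphism $J(B)\to J^3(X)$. Fix $t_0\in B$. The cycles $W_t+W_{t'}-2W_{t_0}$ form a family over $\operatorname{Sym}^2B$. Its pushforward along the birational morphism $\operatorname{Sym}^2B\to J(B)$ is a universal cycle. This proves (1).

By \cite[Proposition~2.1]{VoiCubic}, a variety with a decomposition modulo algebraic equivalence has a Chow decomposition, which gives (2).

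For (3), the product of decompositions modulo torsion of $X$ and $\PP^{n-4}$ is again one, and the statements on cohomology follow from the K\"unneth formula. Finally, the existence of a Chow decomposition is a stable birational invariant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
M. Artin and D. Mumford,
\emph{Some elementary examples of unirational varieties which are not rational},
Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{BBPZ}
C. B\"ohning, H.-C. Graf von Bothmer, A. Pirutka and Z. Zhang,
\emph{Stable irrationality of quartic hypersurfaces},
preprint (2026), arXiv:2611.15702.

\bibitem{CTO}
J.-L. Colliot-Th\'el\`ene and M. Ojanguren,
\emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford},
Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{CTP}
J.-L. Colliot-Th\'el\`ene and A. Pirutka,
\emph{Hypersurfaces quartiques de dimension 3 : non-rationalit\'e stable},
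Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 371--397.

\bibitem{Ful}
W. Fulton,
\emph{Intersection Theory}, second edition,
Springer, Berlin, 1998.

\bibitem{GHS}
T. Graber, J. Harris and J. Starr,
\emph{Families of rationally connected varieties},
J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HPT}
B. Hassett, A. Pirutka and Yu. Tschinkel,
\emph{Stable rationality of quadric surface bundles over surfaces},
Acta Math. \textbf{220} (2018), 341--365.

\bibitem{Kuz}
A. Kuznetsov,
\emph{Embedding derived categories of Enriques surfaces in derived categories of Fano varieties},
Izv. Math. \textbf{83} (2019), 534--539.

\bibitem{Lam}
T. Y. Lam,
\emph{Introduction to Quadratic Forms over Fields},
Graduate Studies in Mathematics, vol.~67, American Mathematical Society, Providence, RI, 2005.

\bibitem{LS}
J. Lange and S. Schreieder,
\emph{On the rationality problem for low degree hypersurfaces},
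Forum Math. Pi \textbf{13} (2025), e25.

\bibitem{Ott}
J. C. Ottem,
\emph{A remark on cohomological and Chow decompositions of the diagonal},
preprint (2026), arXiv:2611.31152.

\bibitem{OR}
J. C. Ottem and J. V. Rennemo,
\emph{Fano varieties with torsion in the third cohomology group},
J. Reine Angew. Math. \textbf{814} (2024).

\bibitem{Ros}
M. Rost,
\emph{Chow groups with coefficients},
Doc. Math. \textbf{1} (1996), 319--393.

\bibitem{Sch}
S. Schreieder,
\emph{On the rationality problem for quadric bundles},
Duke Math. J. \textbf{168} (2019), 187--223.

\bibitem{FEC}
\emph{Stably irrational varieties with full exceptional collections},
preprint (2026), arXiv:2612.20802.

\bibitem{Voi}
C. Voisin,
\emph{Unirational threefolds with no universal codimension $2$ cycle},
Invent. Math. \textbf{201} (2015), 207--237.

\bibitem{VoiCubic}
C. Voisin,
\emph{On the universal $\CH_0$ group of cubic hypersurfaces},
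J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\bibitem{VoiFano}
C. Voisin,
\emph{On the stable birational type of Fano threefolds},
preprint (2026), arXiv:2611.14417.

\end{thebibliography}
\end{document}
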